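\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\adj}{adj}
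\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\tr}{tr}

\title[Bigness of the logarithmic cotangent bundle]{Bigness of the logarithmic cotangent bundle for families of manifolds with very ample cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The base of a maximally varying family of curves of genus at least two has big logarithmic cotangent bundle, in the strong sense of Viehweg. This fails for higher dimensional fibers. Viehweg and Zuo asked whether some condition on the cotangent bundle of a general fiber restores it.

We show that very ampleness is such a condition, in every dimension. The proof constructs a Hermitian metric of negative bisectional curvature on the base by averaging Hodge metrics of polar curves of the fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the geometry of a moduli stack can be read off from the differential forms on the varieties that map to it. For this reason one would like to know exactly how positive the logarithmic cotangent bundle of such a variety is. We work in the following situation.

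\begin{notation}
\label{not:family}
Let $Y$ be a projective manifold of positive dimension, $S\subset Y$ a reduced normal crossing divisor and $U:=Y\setminus S$. Let $f:V\to U$ be a smooth projective morphism with connected fibers $F_y$ of dimension $n\geq 1$. Denote by $\ks_y:T_yU\to H^1(F_y,\sT_{F_y})$ the Kodaira-Spencer map at $y\in U$.
\end{notation}

\begin{defn}[{\cite[Definition 1.1 and Lemma 1.2]{VZ}}]
\label{def:big}
A vector bundle $\sF$ on $Y$ is \emph{ample with respect to} a dense open set $U_0$ if there are an ample line bundle $\sH$, an integer $k>0$ and a homomorphism $\sH^{\oplus N}\to S^k\sF$ which is surjective over $U_0$. It is \emph{big} if this holds for some $U_0$.
\end{defn}

This is much stronger than bigness of the line bundle $\sO_{\bP(\sF)}(1)$. If the fibers of $f$ are curves of genus at least two and all the maps $\ks_y$ are injective, then $\Omega_Y(\log S)$ is ample with respect to $U$. For higher dimensional fibers it need not even be big (Example \ref{ex:product}). This led Viehweg and Zuo to three questions.

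\begin{question}[{\cite[Problem 1.5]{VZ}}]
\label{qtn:VZ}
In the situation of Notation \ref{not:family}, assume that the fibers are canonically polarized and that the Kodaira-Spencer map is injective and locally split.
\begin{enumerate}
\item[(a)] Is $\Omega_Y(\log S)$ weakly positive?
\item[(b)] Is $\omega_Y(S)$ big?
\item[(c)] Are there conditions on $\Omega_F$, for a general fiber $F$, which imply that $\Omega_Y(\log S)$ is big?
\end{enumerate}
\end{question}

Part (b) became known as Viehweg's hyperbolicity conjecture. It was proved by Campana and P\u{a}un \cite{CP} and extended by Popa and Schnell \cite{PS}. Both papers rely on producing a big subsheaf of a tensor power of $\Omega_Y(\log S)$, as in \cite{VZ}. Such a subsheaf is in general not of full rank. Part (a) was answered by Zuo \cite{Zuo} for fibers satisfying the local Torelli theorem.

The subject of this article is part (c). Viehweg and Zuo remarked that they had no evidence for the existence of a reasonable condition. They suggested ampleness or bigness of $\Omega_F$ as candidates. As far as we know, no answer has appeared for $n\geq 2$.

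The two usual sources of negative curvature do not give one directly. A generically immersive period map makes the tautological line bundle of $\Omega_Y(\log S)$ big \cite{BC} (see also \cite{Rap}). However, the bisectional curvature of a period domain may vanish, and indeed the local Torelli theorem holds in Example \ref{ex:product}. For $n\geq2$, the curvature of the Weil-Petersson metric contains a term of the wrong sign \cite{Siu,Sch}. The Finsler metrics that compensate for this term \cite{TY,BPW} control the holomorphic sectional curvature only.

\subsection{Results of the paper}

\begin{defn}
The cotangent bundle of a projective manifold $F$ is \emph{very ample} if $\sO_{\bP(\Omega_F)}(1)$ is very ample. We call it \emph{immersive} if it is globally generated and the induced morphism $\bP(\Omega_F)\to\bP(H^0(F,\Omega_F))$ is unramified.
\end{defn}

Very ample implies immersive, and immersive implies ample. There are many such manifolds in each dimension (Example \ref{ex:ci}). Our main result is the following.

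\begin{thm}
\label{thm:main}
In the situation of Notation \ref{not:family}, let $U_0\subseteq U$ be the open set of points $y$ for which $\Omega_{F_y}$ is immersive and $\ks_y$ is injective. If $U_0$ is not empty, then $\Omega_Y(\log S)$ is ample with respect to $U_0$.
\end{thm}

Nothing is assumed about the degenerations along $S$, the monodromy, or the variation of the Albanese varieties of the fibers. In particular, Question \ref{qtn:VZ}(c) has an affirmative answer.

\begin{cor}
\label{cor:big}
In the situation of Notation \ref{not:family}, if $f$ has maximal variation and a general fiber has very ample cotangent bundle, then $\Omega_Y(\log S)$ is big.
\end{cor}

\begin{cor}
\label{cor:compact}
In the situation of Notation \ref{not:family}, if $S=\emptyset$, all fibers have very ample cotangent bundle and all $\ks_y$ are injective, then $\Omega_Y$ is ample.
\end{cor}

\begin{rem}
We do not decide whether ampleness or bigness of $\Omega_F$ alone is sufficient. Global generation of $\Omega_F$ is not, by Example \ref{ex:product}.
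\end{rem}

The proof uses only one consequence of immersiveness: the holomorphic one-forms together with a degenerate zero are parametrized by an integral divisor. We then say that $F$ has \emph{integral Hessian} (Definition \ref{def:hessian}). Theorem \ref{thm:main} is deduced from the next statement.

\begin{thm}
\label{thm:metric}
In the situation of Notation \ref{not:family}, let $U_0\subseteq U$ be a dense open set such that $F_y$ has integral Hessian and $\ks_y$ is injective for every $y\in U_0$. Then there is a continuous Hermitian metric on $TU_0$ whose squared norm $G:TU_0\to[0,\infty)$ has the following properties.
\begin{enumerate}
\item The function $\log G(e)$ is strictly plurisubharmonic for every local frame $e$ of $\sO(-1)$ on $\bP(\Omega_{U_0})$.
\item There is a constant $M_0$ such that $G(y'(0))\leq M_0$ for every holomorphic map $y:\bD\to U_0$.
\item The metric is bounded above near every point of $U\setminus U_0$.
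\end{enumerate}
Furthermore, $\Omega_Y(\log S)$ is ample with respect to $U_0$.
\end{thm}

Here is the idea. A pencil of one-forms on a fiber has a polar curve, swept out by the zeros of its members, and this curve is a branched cover of $\bP^1$. A tangent vector of $U$ defines a class of type $(0,1)$ on a cyclic cover of the polar curve. We average the squared Hodge norm of this class over all pencils. Integrality of the Hessian forces every non-zero tangent vector to move \emph{all} the branch points of a general polar curve. This makes the curvature strictly negative.

\subsection{Organization of the paper}

Section \ref{sec:basic} introduces the Hessian divisor and gives examples. Section \ref{sec:positivity} contains the analytic tools. In Section \ref{sec:metric} the metric is constructed and the above results are proved, using three propositions on polar curves. These are shown in Section \ref{sec:polar}.

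\subsection{Notation}

We work over $\bC$. Manifolds are connected, and $\bP(\sF)$ parametrizes one dimensional quotients. Open subsets of algebraic varieties are Zariski open unless the context is analytic. The unit disc is $\bD$. The Levi form of a function $\Phi$, evaluated on a tangent vector $w$, is $\Lev\Phi(w):=\sum\Phi_{i\bar j}w_i\overline{w}_j$. We abbreviate plurisubharmonic to psh. A function is strictly psh if, in local coordinates $u$, it remains psh after subtracting $\varepsilon|u|^2$ for some $\varepsilon>0$.

\section{Basic concepts}
\label{sec:basic}

\begin{notation}
\label{not:hessian}
Let $F$ be a projective manifold of dimension $n\geq1$ with globally generated $\Omega_F$. Set $E:=H^0(F,\Omega_F)$ and $q:=\dim E$, and define the vector bundle $\sN$ by
\begin{equation}
\label{eq:normal}
0\to\sT_F\to E^\vee\otimes\sO_F\to\sN\to0 .
\end{equation}
The total space of $\sN^\vee$ is the $q$-dimensional manifold
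\[
Z:=\{(x,\eta)\in F\times E\mid \eta(x)=0\}.
\]
Let $Z_x\subseteq E$ be its fiber over $x$, and let $\psi:Z\to E$ be the projection, which is proper. For $\eta\in Z_x$, the derivative of $\eta$ at $x$ is a bilinear form $H_\eta$ on $T_xF$. It is symmetric, since $\eta$ is closed. The ramification scheme of $\psi$ is
\[
R:=\{\det H_\eta=0\}\subseteq Z .
\]
\end{notation}

\begin{defn}
\label{def:hessian}
We say that $F$ has \emph{integral Hessian} if $\Omega_F$ is globally generated and $R$ is a reduced and irreducible divisor in $Z$.
\end{defn}

In this case $\psi$ is generically finite and surjective, and $q>n$.

\begin{lem}
\label{lem:nonsingular}
In the situation of Notation \ref{not:hessian}, $\Omega_F$ is immersive if and only if for all $x\in F$ and all non-zero $u,u'\in T_xF$ there is an $\eta\in Z_x$ with $H_\eta(u,u')\neq0$.
\end{lem}

\begin{proof}
Immersiveness means that the evaluation map $TF\to E^\vee$ is an immersion away from the zero section. Consider its differential at $(x,u)$. It maps the vertical tangent space isomorphically onto the annihilator of $Z_x$. The induced map of the quotients is $T_xF\to Z_x^\vee$, $u'\mapsto(\eta\mapsto H_\eta(u,u'))$. The differential is injective exactly when this map is.
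\end{proof}

The next argument is the one that shows irreducibility of the determinant of a $1$-generic matrix \cite{Eis}.

\begin{prop}
\label{prop:integral}
If $\Omega_F$ is immersive, then $F$ has integral Hessian.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nonsingular}, the map $Z_x\to T_x^\vee F$, $\eta\mapsto H_\eta(u,\cdot)$ is surjective for every $u\neq0$. Hence
\[
I:=\{(x,[u],\eta)\mid \eta\in Z_x,\ H_\eta(u,\cdot)=0\}
\]
is a vector bundle of rank $q-2n$ over $\bP(\Omega_F)$. So $I$ is irreducible of dimension $q-1$. Its image in $Z$ is the support of $R$, and therefore $R$ is an irreducible divisor.

The map $I\to R$ is then generically finite. Thus at a general point $(x,\eta)$ of $R$ the kernel of $H_\eta$ is a line $\bC u$. The derivative of $\det H$ at this point in the direction $\eta'\in Z_x$ is a non-zero constant times $H_{\eta'}(u,u)$. By Lemma \ref{lem:nonsingular} it is non-zero for some $\eta'$. So the divisor $R$ is reduced.
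\end{proof}

\begin{example}
\label{ex:ci}
Let $A$ be an abelian variety of dimension $n+c$, where $c\geq3n-1$. Let $F\subset A$ be cut out by $c$ general sections $s_1,\dots,s_c$ of a very ample line bundle that generates $2$-jets at every point. Then $\Omega_F$ is immersive (compare \cite{Deb}, where ampleness is studied).

Indeed, the invariant one-form on $A$ with value $ds_i(x)$ restricts to an element of $Z_x$. Up to sign, its Hessian is the restriction of the second derivative of $s_i$ in flat coordinates. So if the condition of Lemma \ref{lem:nonsingular} fails, then there is a triple $(x,[u],[u'])$ with
\[
s_i(x)=\partial_us_i(x)=\partial_{u'}s_i(x)=\partial_u\partial_{u'}s_i(x)=0\qquad(1\leq i\leq c).
\]
The triples with $[u]\neq[u']$ depend on $3(n+c)-2$ parameters and impose $4c$ conditions. Those with $[u]=[u']$ depend on $2(n+c)-1$ parameters and impose $3c$ conditions. Neither kind occurs for general $s_i$.
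\end{example}

\begin{example}
\label{ex:product}
For $i=1,2$, let $V_i\to C_i$ be a non-isotrivial smooth family of curves over a smooth projective curve, with non-hyperelliptic general fiber. The fibers of $V_1\times V_2\to C_1\times C_2$ are canonically polarized and have globally generated cotangent bundle, and the family has maximal variation. But $\Omega_{C_1\times C_2}$ is not big, since it has a quotient line bundle pulled back from $C_1$. Here $\det H_\eta$ is the product of the Hessians of the two factors, so $R$ is reducible.
\end{example}

\section{Positivity properties of Hermitian bundles}
\label{sec:positivity}

We need two special cases of Griffiths' curvature formula.

\begin{fact}[\cite{Gri}]
\label{fact:griffiths}
\
\begin{enumerate}
\item In the situation of Notation \ref{not:family}, let $\kappa$ be a K\"ahler form on $V$ representing an ample class. Then $f_*\Omega_{V/U}$ is a vector bundle compatible with base change, and the metric $|\eta|^2:=\int_{F_y}i\eta\wedge\bar\eta\wedge\kappa^{n-1}$ has Griffiths semipositive curvature.
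\item Let $g:D\to B$ be a smooth projective family of possibly disconnected curves over a manifold. Give $H^0(D_b,\omega_{D_b})$ and $H^1(D_b,\sO_{D_b})$ the $L^2$ norms of harmonic forms. For $w\in T_bB$, let $\theta_w:H^0(D_b,\omega_{D_b})\to H^1(D_b,\sO_{D_b})$ be the cup product with the Kodaira-Spencer class of $w$, and let $\theta_w^*$ be its adjoint. Then every local holomorphic section $e$ of $R^1g_*\sO_D$ satisfies
\[
\Lev\|e\|^2(w)\geq\|\theta_w^*e\|^2 .
\]
\end{enumerate}
\end{fact}

The \emph{Gaussian measure} of a Hermitian vector space is the probability measure whose density is proportional to $e^{-|b|^2}$. The next lemma says that Gaussian averaging along the fibers of a semipositive bundle preserves plurisubharmonicity.

\begin{lem}
\label{lem:average}
Let $B\to\bD$ be the total space of a Hermitian holomorphic vector bundle with semipositive curvature. Let $\gamma_t$ be the Gaussian measure of $B_t$, and let $w$ be the horizontal lift of $\partial/\partial t$ for the Chern connection. Let $\Phi$ be a psh function on $B$ which is smooth on an open set $O$, and which satisfies $0\leq\Phi\leq C(1+|b|^2)$ locally over $\bD$. Then, in the sense of distributions,
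\[
\frac{\partial^2}{\partial t\,\partial\bar t}\int_{B_t}\Phi\,d\gamma_t\ \geq\ \int_{O\cap B_t}\Lev\Phi(w)\,d\gamma_t .
\]
\end{lem}

\begin{proof}
Assume first that $\Phi$ is smooth and that its derivatives have polynomial growth in $b$. Then the statement is pointwise in $t$. Translate the given point to $t=0$, and choose a holomorphic frame in which the metric is
\[
h(t)=\mathrm{Id}-|t|^2\Theta+O(|t|^3),\qquad\Theta\geq0 .
\]
In this frame $w=\partial/\partial t$ along $B_0$. The density of $\gamma_t$ is a constant multiple of $P=\det h\cdot e^{-b^*hb}$. At $t=0$ we have $P_t=P_{\bar t}=0$ and
\[
P_{t\bar t}=(b^*\Theta b-\tr\Theta)P=\sum_{i,j}\Theta_{ij}P_{b_i\bar b_j}.
\]
Differentiating under the integral sign and integrating by parts gives
\[
\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}\int_{B_t}\Phi\,d\gamma_t=\int_{B_0}\Big(\Phi_{t\bar t}+\sum_{i,j}\Theta_{ij}\Phi_{b_i\bar b_j}\Big)d\gamma_0 .
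\]
The first summand is $\Lev\Phi(w)$, and the second is non-negative.

In general, trivialize the bundle locally and regularize $\Phi$ by convolution in $(t,b)$. The regularizations are psh, and their derivatives have at most quadratic growth. Their fiber integrals converge to that of $\Phi$ in $L^1_{\mathrm{loc}}$. Their Levi forms are non-negative and converge to that of $\Phi$ on $O$. Fatou's lemma concludes the proof.
\end{proof}

The passage from a metric to ampleness is a standard argument with logarithmic poles, going back to Demailly \cite{Dem}. We use the moving Seshadri constant $\varepsilon(\|L\|;x)$, with the following properties \cite[Section 6]{ELMNP}. It is a continuous function of $L\in N^1_{\mathbb R}$, homogeneous of degree one. It vanishes exactly when $x$ lies in the augmented base locus $\mathbf B_+(L)$. It is at least $s$ if $x\notin\mathbf B_+(L)$ and $L$ is a line bundle generating $s$-jets at $x$.

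\begin{lem}
\label{lem:criterion}
Let $\sF$ be a vector bundle on a projective manifold $Y$, let $U_0\subseteq Y$ be open and dense, and let $\pi:\bP(\sF)\to Y$ be the projection. Assume that $L:=\sO_{\bP(\sF)}(1)$ has a singular metric with psh local weights $\varphi$, which are continuous and strictly psh on $\pi^{-1}(U_0)$. Then $\sF$ is ample with respect to $U_0$.
\end{lem}

\begin{proof}
Set $P:=\bP(\sF)$ and $d:=\dim P$. Fix $x\in\pi^{-1}(U_0)$, coordinates $u$ centered at $x$, and a cutoff function $\chi$ of small support which equals one near $x$. For small $\delta>0$ the weights $\varphi':=\varphi+\delta\chi\log|u|^2$ are still psh. For $k\gg0$, the multiplier ideal of $k\varphi'$ equals $\mathfrak m_x^{\lfloor k\delta\rfloor-d+1}$ near $x$.

Let $A$ be very ample. By Nadel's vanishing theorem, $K_P+A+kL$ generates $(\lfloor k\delta\rfloor-d)$-jets at $x$. The same then holds for $K_P+2A+kL$, and $x$ is not in the augmented base locus of this bundle. Dividing by $k$ and letting $k\to\infty$ gives $\varepsilon(\|L\|;x)\geq\delta$. Thus $\mathbf B_+(L)$ is disjoint from $\pi^{-1}(U_0)$.

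Let $\sH$ be ample on $Y$. It follows that $L^k\otimes\pi^*\sH^{-1}$ is globally generated over $\pi^{-1}(U_0)$ for some $k>0$. Its sections give a map $\sH^{\oplus N}\to S^k\sF$. Over $U_0$, the algebra $\bigoplus_aS^{ka}\sF$ is finite over the subalgebra generated by the image. Hence there is an $a_0$ such that
\[
S^a(\sH^{\oplus N})\otimes S^{ka_0}\sF\to S^{k(a+a_0)}\sF
\]
is surjective over $U_0$ for all $a\geq0$. Now choose $a$ so that $\sH^{a-1}\otimes S^{ka_0}\sF$ is globally generated.
\end{proof}

\section{The metric}
\label{sec:metric}

In this section and the next we work in the situation of Theorem \ref{thm:metric}. Set $\sE:=f_*\Omega_{V/U}$, with the metric of Fact \ref{fact:griffiths}(1). Let $B$ be the total space of $\sE\oplus\sE$ over $U_0$. When a point $y\in U_0$ is fixed, we use Notation \ref{not:hessian} for $F=F_y$, so that $B_y=E\oplus E$.

\begin{defn}
The \emph{polar curve} of $b=(\eta_1,\eta_2)\in B_y$ is
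\[
\Gamma_b:=\{(x,[z_1:z_2])\in F_y\times\bP^1\mid z_1\eta_1(x)+z_2\eta_2(x)=0\},
\]
regarded as the zero scheme of a section of $\Omega_{F_y}\boxtimes\sO(1)$. We denote by $p:\Gamma_b\to\bP^1$ the projection and by $\Ram(p)$ its ramification scheme. We set $\sL:=p^*\sO(1)$.
\end{defn}

\begin{lem}
\label{lem:general}
Fix $y\in U_0$ and a closed $\bC^*$-invariant subset $\Sigma\subset Z$ of codimension at least two. For general $b\in B_y$, the scheme $\Gamma_b$ is a smooth curve, $\Ram(p)$ is finite and reduced, and $(x,z_1\eta_1+z_2\eta_2)\notin\Sigma$ at every point of $\Gamma_b$.
\end{lem}

\begin{proof}
Let $J$ be the set of $(b,x,z)\in B_y\times F\times(\bC^2\setminus0)$ with $z_1\eta_1(x)+z_2\eta_2(x)=0$. Sending such a point to $((x,z_1\eta_1+z_2\eta_2),z)$ makes $J$ an affine bundle over $Z\times(\bC^2\setminus0)$. So $J/\bC^*$ is smooth of dimension $\dim B_y+1$. In it, the preimage of $R$ is a reduced divisor, and the preimage of $\Sigma$ has codimension at least two.

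The fiber of $J/\bC^*$ over $b$ is $\Gamma_b$, which is non-empty because $\psi$ is surjective. The preimage of $R$ cuts out $\Ram(p)$ on it. The lemma now follows from generic smoothness and a dimension count.
\end{proof}

\begin{notation}
\label{not:cover}
Let $B'\subseteq B$ be the open set where $\Gamma_b$ is a smooth curve and $\Ram(p)$ is finite and reduced. Over $B'$ the polar curves form a smooth projective family on which $\sL$ is relatively ample. Fix $m\geq3$ such that
\begin{equation}
\label{eq:m}
H^1(\Gamma_b,\sL^{m-3})=0\qquad\text{for all }b\in B' .
\end{equation}
Set $s:=z_1^m+z_2^m$, and let $B^\circ\subseteq B'$ be the open set where $p$ is unramified over the zeros of $s$. By Lemma \ref{lem:general} and the action of $GL_2$ on pairs of forms, $B^\circ$ meets every fiber $B_y$.

Let $C\subset\bP^2$ be the Fermat curve $z_0^m=s$. The curves
\[
D_b:=\Gamma_b\times_{\bP^1}C
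\]
form a smooth projective family $g:D\to B^\circ$. Write $j:D_b\to F_y$ for the natural map. As $D_b\to\Gamma_b$ is a cyclic cover, we have the eigenspace decompositions
\begin{equation}
\label{eq:eigen}
\begin{aligned}
H^1(D_b,\sO_{D_b})&=\bigoplus_{k=0}^{m-1}z_0^{k}\,H^1(\Gamma_b,\sL^{-k}),\\
H^0(D_b,\omega_{D_b})&=\bigoplus_{k=0}^{m-1}z_0^{-k}\,H^0(\Gamma_b,\omega_{\Gamma_b}\otimes\sL^{k}).
\end{aligned}
\end{equation}
By the equation of $\Gamma_b$, the formula
\[
\lambda:=\frac{\eta_1}{z_2}=-\frac{\eta_2}{z_1}
\]
defines a homomorphism from the pullback of $\sT_{F_y}$ to $\sL^{-1}$. Hence $\alpha:=z_0\lambda$ is a section of $j^*\Omega_{F_y}$ on $D_b$. Define
\[
\rho_b:T_yU\to H^1(D_b,\sO_{D_b}),\qquad\rho_b(\nu):=\alpha\big(j^*\ks_y(\nu)\big).
\]
Its image lies in the summand $k=1$. The maps $\rho_b$ form a homomorphism of holomorphic vector bundles on $B^\circ$, with values in $R^1g_*\sO_D$.

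Finally, for $\xi\in T_yU$ let $w_\xi(b)\in T_bB$ be the horizontal lift of $\xi$ for the Chern connection. We write $\theta_{\xi,b}$ for the map $\theta_w$ of Fact \ref{fact:griffiths}(2) with $w=w_\xi(b)$.
\end{notation}

We can now prove Theorem \ref{thm:metric}. The geometric input is contained in Propositions \ref{prop:injective}, \ref{prop:strict} and \ref{prop:bounds} below.

\begin{proof}[Proof of Theorem \ref{thm:metric}]
\emph{Step 1: definition of the metric.} Consider the smooth function
\[
\Phi(b,\nu):=\|\rho_b(\nu)\|^2
\]
on $B^\circ\times_{U_0}TU_0$. It is psh, by Fact \ref{fact:griffiths}(2) applied to the pullback of $D$. Let $\gamma_y$ be the Gaussian measure of $B_y$. The complement of $B^\circ_y$ has measure zero, and we define
\[
G(\nu):=\int_{B^\circ_y}\Phi(b,\nu)\,d\gamma_y(b)\qquad(\nu\in T_yU_0).
\]
By Proposition \ref{prop:bounds}(1) and dominated convergence, $G$ is finite and continuous, and it has property (3). It is a Hermitian form on each tangent space, and it is positive definite by Proposition \ref{prop:injective}.

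\emph{Step 2: the curvature inequality.} Let $\dot\nu$ be a tangent vector of the manifold $TU_0$ at a point $\nu\in T_yU_0$, and let $\xi\in T_yU_0$ be its projection. Set
\[
Q(\dot\nu):=\int_{B^\circ_y}\Lev\Phi\big(w_\xi(b),\dot\nu\big)\,d\gamma_y(b)\ \in[0,\infty].
\]
This function is homogeneous of degree two, and it is lower semicontinuous by Fatou's lemma. By Fact \ref{fact:griffiths}(2),
\begin{equation}
\label{eq:Q}
Q(\dot\nu)\geq\int_{B^\circ_y}\|\theta^*_{\xi,b}\,\rho_b(\nu)\|^2\,d\gamma_y(b).
\end{equation}
We claim that $Q(\dot\nu)>0$ whenever $\nu\neq0$ and $\dot\nu\neq0$. If $\xi\neq0$, this follows from \eqref{eq:Q} and Proposition \ref{prop:strict}. If $\xi=0$, then $\dot\nu$ is identified with a non-zero vector of $T_yU_0$, and $Q(\dot\nu)=G(\dot\nu)>0$.

Let $t\mapsto\nu(t)$ be a holomorphic disc in $TU_0$, and pull $B$ back to it. By Proposition \ref{prop:bounds}(1), the function $\Phi(b,\nu(t))$ is locally bounded. So it extends across the complement of $B^\circ$ as a psh function of at most quadratic growth. Lemma \ref{lem:average} yields
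\[
\frac{\partial^2}{\partial t\,\partial\bar t}\,G(\nu(t))\geq Q(\nu'(t))
\]
in the sense of distributions. Comparing mean values on small circles, we obtain for every smooth function $\chi$ near $0$:
\begin{equation}
\label{eq:touch}
\text{if $G(\nu(t))\leq\chi(t)$, with equality at $t=0$, then $\chi_{t\bar t}(0)\geq Q(\nu'(0))$.}
\end{equation}

\emph{Step 3: proof of (1).} Let $u$ be local coordinates on $\bP(\Omega_{U_0})$, let $e(u)$ be a frame of $\sO(-1)$, and set $\varphi(u):=\log G(e(u))$. Then $(u,c)\mapsto c\,e(u)$ is a chart of $TU_0$. Shrink the domain of $u$. By positivity and lower semicontinuity of $Q$, there is an $\varepsilon>0$ such that
\[
Q(\dot u,\dot c)\geq\varepsilon\exp(\varphi(u))\,|\dot u|^2
\]
for all tangent vectors at all points $(u,1)$.

Let $u(t)=u_0+t\dot u$ be a line, and let $h(t)$ be a smooth function with $\varphi(u(t))\leq h(t)$ and equality at $0$. Apply \eqref{eq:touch} to
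\[
\nu(t)=\exp(-h_t(0)t)\,e(u(t)),\qquad\chi(t)=\exp\big(h(t)-2\operatorname{Re}(h_t(0)t)\big).
\]
We get $h_{t\bar t}(0)\geq\varepsilon|\dot u|^2$. A continuous function is subharmonic if every smooth function touching it from above has non-negative Laplacian at the point of contact. Therefore $\varphi-\varepsilon|u|^2$ is subharmonic on every line, which proves (1).

\emph{Step 4: proof of (2).} Let $y:\bD\to U_0$ be holomorphic, and take $\nu(t):=y'(t)$. Then $\xi=\nu$ in \eqref{eq:Q}. Since $\int|b|^2d\gamma_y=2q$, Proposition \ref{prop:bounds}(2) and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq:sectional}
G(\nu(0))^2\leq2qC_0^2\,Q(\nu'(0)).
\end{equation}
Now we follow Ahlfors. By restricting to slightly smaller discs, we may assume that $y$ extends holomorphically across $\partial\bD$. Then $(1-|t|^2)^2G(y'(t))$ attains its maximum $M$ in $\bD$. After composing with an automorphism of $\bD$, which does not change $M$, the maximum is attained at $0$. Apply \eqref{eq:touch} with $\chi=M(1-|t|^2)^{-2}$. This gives $Q(\nu'(0))\leq2M$. Hence $M\leq4qC_0^2$ by \eqref{eq:sectional}.

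\emph{Step 5: extension to $Y$.} We use (2) at the boundary, as in \cite{Cad,BC}. Let $Y_1$ be the union of the singular locus of $S$ and of $S\cap\overline{U\setminus U_0}$. It has codimension at least two in $Y$. A point of $S\setminus Y_1$ has a coordinate polydisc in which $S=\{y_1=0\}$ and the complement of $S$ lies in $U_0$.

For a point $y$ of this complement with all $|y_i|<1/2$, apply (2) to the disc that replaces $y_1$ by $\exp(t/2)y_1$. Apply it also to the discs that replace $y_i$ by $y_i+t/2$, for $i\geq2$. We find that $G$ is bounded on the frame
\[
y_1\frac{\partial}{\partial y_1},\ \frac{\partial}{\partial y_2},\ \dots,\ \frac{\partial}{\partial y_{\dim Y}}
\]
of $\sT_Y(-\log S)$.

So $G$ defines a metric on the tautological bundle $\sO(1)$ of $\bP(\Omega_Y(\log S))$ over $U_0$, and its weights $\log G(e)$ are psh. By the above and by (3), they are locally bounded above over $Y\setminus Y_1$. A psh function extends across an analytic set if it is locally bounded above, or if the set has codimension at least two \cite{GR}. Hence the metric extends to all of $\bP(\Omega_Y(\log S))$ with psh weights. By (1) and Lemma \ref{lem:criterion}, $\Omega_Y(\log S)$ is ample with respect to $U_0$.
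\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $f_*\Omega_{V/U}$ is compatible with base change, immersiveness of $\Omega_{F_y}$ is an open condition. Where it holds, $F_y$ has no non-zero vector fields, so $\ker\ks_y\cong H^0(F_y,\sT_V|_{F_y})$. Thus $U_0$ is open by semicontinuity. Now apply Proposition \ref{prop:integral} and Theorem \ref{thm:metric}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:big} and \ref{cor:compact}]
In Corollary \ref{cor:big} the general fiber is canonically polarized. So maximal variation means that the moduli map is generically finite, and then $\ks_y$ is injective for general $y$. Hence $U_0\neq\emptyset$. In Corollary \ref{cor:compact} we have $U_0=Y$.
\end{proof}

\section{Variation of polar curves}
\label{sec:polar}

It remains to prove the three propositions used above. We keep Notation \ref{not:cover}.

\begin{prop}
\label{prop:injective}
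If $y\in U_0$ and $0\neq\nu\in T_yU$, then $\rho_b(\nu)\neq0$ for general $b\in B^\circ_y$.
\end{prop}

\begin{proof}
Non-vanishing is an open condition on $b$. So assume that $\rho_b(\nu)=0$ for all $b\in B_y^\circ$, and set $\mu:=\ks_y(\nu)$. By \eqref{eq:eigen}, $\lambda(\mu)=0$ in $H^1(\Gamma_b,\sL^{-1})$. We show that $\mu=0$, contrary to the injectivity of $\ks_y$.

First, the pullback $H^1(F,\sO_F)\to H^1(\Gamma_b,\sO_{\Gamma_b})$ is injective for general $b$. Indeed, $\psi$ induces a generically finite morphism $\bP(\sN)\to\bP(E^\vee)$, and $\Gamma_b$ is the preimage of a general line. So it is obtained from $\bP(\sN)$ by cutting successively with general members of a base point free and big linear system. Each step is injective on $H^1(\sO)$ by Kawamata-Viehweg vanishing, and $H^1(\bP(\sN),\sO)=H^1(F,\sO_F)$.

The class $\eta_1(\mu)\in H^1(F,\sO_F)$ pulls back to $z_2\lambda(\mu)=0$. Hence $\eta(\mu)=0$ for general $\eta\in E$, and then for all $\eta\in E$. By \eqref{eq:normal}, $\mu$ is the coboundary of some $\phi\in H^0(F,\sN)$. We view $\phi$ as a regular function on $Z$ which is linear on each $Z_x$.

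The map $(\eta_1,\eta_2):E^\vee\to\bC^2$ induces a morphism from the pullback of \eqref{eq:normal} to the Euler sequence
\[
0\to\sL^{-1}\xrightarrow{\ (z_2,-z_1)\ }\sO_{\Gamma_b}^{\oplus2}\xrightarrow{\ (z_1,z_2)\ }\sL\to0 .
\]
On the left it is $\lambda$. On the right it sends $\phi$ to the section $\phi(x,z_1\eta_1+z_2\eta_2)$ of $\sL$. The coboundary of this section is $\lambda(\mu)=0$, so the section is a linear form in $z_1,z_2$ with constant coefficients.

Taking $z=(1,0)$, we see that $\phi$ is constant on a general fiber of $\psi$. Thus $\phi$ is the pullback of a rational function on $E$. This function is regular, because $\psi$ is proper and surjective and $E$ is normal. It is homogeneous of degree one, hence linear. So $\phi$ comes from $E^\vee$, and $\mu=0$.
\end{proof}

The next lemma is the place where integrality of the Hessian is essential. It says that the branch divisor of $\psi$ detects every first order deformation. The branch divisor of a Gauss map plays a similar role in Andreotti's proof of the Torelli theorem \cite{And}.

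Let $\Gamma\to B^\circ$ be the family of polar curves. We say that $w\in T_bB^\circ$ \emph{moves} a point $r\in\Ram(p)$ if no lift of $w$ to $T_r\Gamma$ is killed by the differential of $\Gamma\to\bP^1$.

\begin{lem}
\label{lem:move}
If $y\in U_0$ and $0\neq\xi\in T_yU$, then for general $b\in B^\circ_y$ the vector $w_\xi(b)$ moves every point of $\Ram(p)$.
\end{lem}

\begin{proof}
Let $\mathbf E$ be the total space of $\sE$ over $U_0$. The spaces $Z$ of the fibers form a vector bundle $\mathbf Z$ over $f^{-1}(U_0)$, and the maps $\psi$ form a morphism $\Psi:\mathbf Z\to\mathbf E$ over $U_0$. Restrict its differential to the fiber $Z$ over $y$:
\[
A:\sT_{\mathbf Z}|_Z\to\psi^*(\sT_{\mathbf E}|_E).
\]
This is a map between vector bundles of the same rank, and the divisor of $\det A$ is $R$. Denote by $v(\eta)\in T_\eta\mathbf E$ the horizontal lift of $\xi$. In a local trivialization of $\sE$ its vertical component is linear in $\eta$. So $v$ is an algebraic, $\bC^*$-invariant section of $\sT_{\mathbf E}|_E$.

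We claim that $\adj(A)v$ does not vanish identically on $R$, where $\adj(A)$ is the adjugate. Otherwise, as $R$ is reduced, $A^{-1}v=\adj(A)v/\det A$ would be a regular section of $\sT_{\mathbf Z}|_Z$ lifting $\xi$. Restrict it to the zero section $F\subset Z$ and project it to $\sT_V|_F$. We obtain a global lift of $\xi$ along $F$. Then $\ks_y(\xi)=0$, a contradiction.

Since $R$ is irreducible, the closed $\bC^*$-invariant set
\[
\Sigma:=R\cap\{\adj(A)v=0\}
\]
has codimension at least two in $Z$. Along $R$ we have $\adj(A)A=0$. So at each point of $R\setminus\Sigma$ the vector $v$ is not in the image of $A$.

Choose $b$ as in Lemma \ref{lem:general}. Let $r=(x,[z_1:z_2])\in\Ram(p)$, and set $\eta:=z_1\eta_1+z_2\eta_2$. Then $(x,\eta)\in R\setminus\Sigma$. With $z_1,z_2$ held fixed, the map $(\eta_1,\eta_2)\mapsto z_1\eta_1+z_2\eta_2$ from $B$ to $\mathbf E$ sends $w_\xi(b)$ to $v(\eta)$. It also induces a map from the fiber of $\Gamma$ over $[z_1:z_2]$ to $\mathbf Z$. A lift of $w_\xi(b)$ tangent to that fiber at $r$ would therefore give a preimage of $v(\eta)$ under $A$ at $(x,\eta)$. There is no such preimage.
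\end{proof}

\begin{prop}
\label{prop:strict}
If $y\in U_0$ and $\xi,\nu\in T_yU$ are both non-zero, then $\theta_{\xi,b}^*\,\rho_b(\nu)\neq0$ for general $b\in B^\circ_y$.
\end{prop}

\begin{proof}
Choose $b$ satisfying the conclusions of Proposition \ref{prop:injective} and Lemma \ref{lem:move}. Take a disc in $B^\circ$ through $b$, with coordinate $t$ and tangent vector $w_\xi(b)$. Near $r\in\Ram(p)$, in suitable local coordinates, the map from the family of polar curves over this disc to $\bP^1$ is
\[
(\zeta,t)\mapsto\zeta^2+t\,c_r(\zeta)+O(t^2).
\]
As $w_\xi(b)$ moves $r$, we have $c_r(0)\neq0$.

The map $D_b\to C$ is ramified exactly at the $m$ points above each $r$, and it has the same local form there. The unique meromorphic lift of $\partial/\partial t$ along $D_b$ which is killed by the differential of $D\to C$ is regular away from these points. Near them it equals
\[
\frac{\partial}{\partial t}-\frac{c_r(\zeta)}{2\zeta}\frac{\partial}{\partial\zeta}.
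\]
So, up to sign, the Kodaira-Spencer class of $D_b$ is the coboundary of these polar parts. Serre duality then gives Rauch's formula \cite{Rau}: for holomorphic one-forms $\beta,\beta'$ on $D_b$,
\begin{equation}
\label{eq:rauch}
\big\langle\theta_{\xi,b}\,\beta',\overline{\beta}\big\rangle=c\sum_{r\in\Ram(p)}\ \sum_{r'\mapsto r}c_r(0)\,\frac{\beta\beta'}{(d\zeta)^2}(r'),
\end{equation}
where $c\neq0$ is a universal constant.

Let $\overline\beta$ be the harmonic representative of $\rho_b(\nu)$. Conjugation inverts the characters of the covering group. So by \eqref{eq:eigen},
\[
\beta=z_0^{-1}\sigma,\qquad0\neq\sigma\in H^0(\Gamma_b,\omega_{\Gamma_b}\otimes\sL).
\]
Assume that $\theta_{\xi,b}^*\,\rho_b(\nu)=0$. Apply \eqref{eq:rauch} to $\beta'=z_0^{1-m}\tau$, where $\tau\in H^0(\Gamma_b,\omega_{\Gamma_b}\otimes\sL^{m-1})$. Then $\beta\beta'=\sigma\tau/s$, so
\[
\sum_{r\in\Ram(p)}c_r(0)\,\frac{\sigma\tau}{s\,(d\zeta)^2}(r)=0\qquad\text{for all }\tau .
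\]
By the Hurwitz formula, $\sO(\Ram(p))\cong\omega_{\Gamma_b}\otimes\sL^2$. Hence \eqref{eq:m} implies that $\tau$ can take arbitrary values on $\Ram(p)$. Since no $c_r(0)$ is zero, $\sigma$ vanishes on all of $\Ram(p)$. That is, $\sigma$ is a section of
\[
\omega_{\Gamma_b}\otimes\sL\otimes\sO(-\Ram(p))\cong\sL^{-1}.
\]
But $\sL$ has positive degree on every component of $\Gamma_b$. So $\sigma=0$, a contradiction.
\end{proof}

Finally, we need estimates that remain valid as the polar curves degenerate. They hold because the homology class of these curves is fixed.

\begin{prop}
\label{prop:bounds}
\
\begin{enumerate}
\item Fix a smooth Hermitian metric on $TU$. For every compact set $K\subset U$ there is a constant $C_K$ such that
\[
\|\rho_b(\nu)\|\leq C_K|b|\,|\nu|
\]
for all $y\in K\cap U_0$, $b\in B_y^\circ$ and $\nu\in T_yU$.
\item There is a constant $C_0$ such that
\[
\|\rho_b(\xi)\|^2\leq C_0|b|\cdot\|\theta_{\xi,b}^*\,\rho_b(\xi)\|
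\]
for all $y\in U_0$, $b\in B_y^\circ$ and $\xi\in T_yU$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with two observations. The class of $\Gamma_b$ in $F_y\times\bP^1$ is $c_n(\Omega_{F_y}\boxtimes\sO(1))$, so
\begin{equation}
\label{eq:class}
j_*[D_b]=m\,c_{n-1}(\Omega_{F_y}).
\end{equation}
Also, $|z_0|\leq2\max(|z_1|,|z_2|)$ on $C$. Therefore,
\begin{equation}
\label{eq:alpha}
\text{at each point of $D_b$, $\alpha$ is $\eta_1$ or $\eta_2$ times a scalar of modulus at most $2$.}
\end{equation}

(1) A smooth splitting of $TV\to f^*TU$ gives Dolbeault representatives $\mu_\nu$ of $\ks_y(\nu)$. Over $K$, their supremum norms with respect to $\kappa$ are at most a constant times $|\nu|$. Likewise, the supremum norms of $\eta_1$ and $\eta_2$ are at most a constant times $|b|$.

The class $\rho_b(\nu)$ is represented by the $(0,1)$-form $\alpha(j^*\mu_\nu)$, and the harmonic representative has the smallest $L^2$ norm. By \eqref{eq:alpha}, $\|\rho_b(\nu)\|^2$ is then at most a constant times
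\[
|b|^2|\nu|^2\int_{D_b}j^*\kappa .
\]
By \eqref{eq:class}, the integral does not depend on $b$ or $y$.

(2) Let $\alpha_0\in H^0(D_b,\omega_{D_b})$ be the image of $\alpha$ under $j^*\Omega_{F_y}\to\omega_{D_b}$. The maps $j$ form a morphism of families $D\to V$. So $dj$ sends the Kodaira-Spencer class of $w_\xi(b)$ to $j^*\ks_y(\xi)$. This means that $\theta_{\xi,b}\,\alpha_0=\rho_b(\xi)$. Hence
\[
\|\rho_b(\xi)\|^2=\big\langle\alpha_0,\theta_{\xi,b}^*\,\rho_b(\xi)\big\rangle\leq\|\alpha_0\|\cdot\|\theta_{\xi,b}^*\,\rho_b(\xi)\| .
\]
By \eqref{eq:class} and \eqref{eq:alpha},
\[
\|\alpha_0\|^2=\int_{D_b}i\alpha_0\wedge\overline{\alpha}_0\leq4m\big(h_1(\eta_1)+h_1(\eta_2)\big),\qquad h_1(\eta):=\int_{F_y}i\eta\wedge\bar\eta\wedge c_{n-1}(\Omega_{F_y}).
\]

It remains to bound $h_1(\eta)$ by a constant times $h_0(\eta):=\int_{F_y}i\eta\wedge\bar\eta\wedge\kappa^{n-1}=|\eta|^2$, uniformly on $U$. The same formulas define flat Hermitian forms $h_0$ and $h_1$ on $R^1f_*\bC$, and $h_0$ is non-degenerate. So $h_1=h_0(\Lambda\,\cdot,\cdot)$ for a flat endomorphism $\Lambda$, whose eigenvalues are constant on $U$.

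The subspaces $H^{1,0}$ and $H^{0,1}$ are orthogonal for both forms, so $\Lambda$ preserves $H^{1,0}$. There it is self-adjoint for the positive definite form $h_0$. Hence the largest absolute value of an eigenvalue of $\Lambda$ is the required constant.
\end{proof}

\end{document}
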